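# Global Dirac Observables for Classical Yang–Mills Theory with Fermions in the Presence of the Gribov Ambiguity

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

For Yang–Mills theory with fermions on $\mathbb R^3$, with any compact connected structure group, potentials in a weighted Sobolev space and arbitrary square integrable electric fields, a complete set of canonical Dirac observables is constructed on the whole phase space. No restriction is placed on the size of the fields or on the colour charges. The tool is a gauge condition that gives the radial component of the potential as an explicit quadratic function of the angular ones. It loses no derivatives, it has no copies, and its Faddeev–Popov operator is invertible everywhere. It is reached by gauge transformations with a direction dependent limit at infinity, and this limit defines an observable flat connection on the two-sphere. The reduced phase space is then analytically symplectomorphic to the product of a vector space, which carries two gluon polarizations and the dressed fermions, and the cotangent bundle of the manifold of these flat connections. Gauss' law is solved, and the physical Hamiltonian is finite and analytic everywhere. For non-Abelian groups the second factor can be neither removed nor replaced by finitely many variables. This replaces Lusanna's description by transverse fields, which cannot hold globally, with one that does.

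## 1. Introduction

A theory with first class constraints is fully reduced when one has a complete set of gauge invariant functions with canonical Poisson brackets and has written the Hamiltonian in terms of them. In finite dimensions the Shanmugadhasan transformation [2] produces such Dirac observables locally. For electrodynamics Dirac [3] found global ones: the transverse fields and the electron field dressed with its Coulomb cloud.

Lusanna [1] sought the same result for Yang–Mills (YM) theory. He worked in the weighted Sobolev spaces of Moncrief [4], where the gauge group acts freely. He argued that the Gribov ambiguity [5] is absent there, and that transverse fields and dressed fermions are global canonical coordinates. A free action, however, need not give a trivial bundle. The obstruction of Singer and of Narasimhan and Ramadas [6] depends only on the homotopy type of the gauge group, which the weights do not change. For a non-Abelian group the reduced phase space is therefore not a vector space, and the problem posed in Ref. [1] remains.

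The results known to us are of three kinds.

i) Elliptic gauges give charts near each point, and the rigorous theory of reduction rests on them [4,7]. The Coulomb gauge Hamiltonian [8] is of this local kind, since the Faddeev–Popov operator develops zero modes.

ii) Axial and radial gauges [9] are defined by parallel transport and are global. Parallel transport gives the homotopy type of the orbit space [10], and in two dimensions it makes this space an affine bundle over the loop group [11]. In three dimensions these gauges lose a derivative. Gauss' law expresses one component of the electric field through derivatives of the momenta, so the energy is infinite for general square integrable momenta. Schwinger [12] already objected to the divergent energy of the axial gauge.

iii) On a null hypersurface, and for smooth fields, Riello and Schiavina [13] used Wilson lines along the generators to show that the constraint-reduced phase space covers the product of the Ashtekar–Streubel space and the cotangent bundle of a mapping group. The second factor is an edge mode in the sense of Ref. [14].

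In this paper we solve the problem on a space-like slice. We construct a real analytic canonical isomorphism

$$\{\text{solutions of Gauss' law}\}/\mathcal G\;\cong\;(\mathcal H\times\mathcal H^*)\times T^*\mathcal F\times H^1(\mathbb R^3). \tag{1-1}$$

Here $\mathcal H$ is the linear space of potentials orthogonal to $x$, and $\mathcal H^*$ consists of *all* square integrable momenta orthogonal to $x$. The manifold $\mathcal F$ consists of the flat connections on $S^2$, and the last factor contains the dressed fermions. The shape of Eq. (1-1) is suggested by Refs. [10,11,13], and the idea of making the Faddeev–Popov operator parabolic comes from stochastic gauge-fixing and flow gauges [15]. To our knowledge the gauge condition used here is new, as is the existence of a global canonical description that covers all electric fields of finite energy.

In Section 2 the phase space and the function spaces are defined.

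In Section 3 the gauge condition is introduced and the Abelian case is solved.

In Section 4 it is shown that there are no copies and that the Faddeev–Popov operator is invertible.

In Section 5 it is shown that every potential can be brought to this gauge.

In Section 6 the electric field and the fermions are included, and the main theorem is obtained.

In Section 7 the physical Hamiltonian and the colour charges are given.

In Section 8 it is shown that the factor $T^*\mathcal F$ is unavoidable.

The Conclusions list open problems, and Appendix A collects the standard inequalities that are used.

## 2. Definitions and Boundary Conditions

Let $G$ be a compact connected group of unitary matrices, with Lie algebra $\mathfrak g$ and an invariant scalar product. The fermion field $\psi$ is a Dirac spinor in a unitary representation of $G$. We treat it as an ordinary function. It enters the canonical transformation at most bilinearly, so the same formulas apply to Grassmann-valued fields. Gauge transformations act by

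$$A^k=k^{-1}Ak+k^{-1}\nabla k,\qquad E^k=k^{-1}Ek,\qquad \psi^k=k^{-1}\psi .$$

We write $D_A$ for the covariant derivative and $F_A$ for the curvature. "Analytic" means real analytic between Hilbert manifolds.

With $r=|x|$ and $\mu=\sqrt{1+r^2}$, the potentials and the gauge transformations are

$$\mathcal A=\{A:\ \mu^j\nabla^jA\in L^2,\ 0\le j\le2\},\qquad \mathcal G=\{k:\ \mu^{j-1}\nabla^j(k-1)\in L^2,\ 0\le j\le3\}. \tag{2-1}$$

The phase space is $\mathcal P=\mathcal A\times L^2\times H^1\ni(A,E,\psi)$. By Hölder's inequality its bosonic part contains those spaces of Refs. [1,4] whose weight enforces square integrability, as required in Ref. [1]. If $\langle\,,\rangle$ is the real scalar product of $L^2(\mathbb R^3)$, the canonical one-form and the Hamiltonian are

$$\Theta=\langle E,\delta A\rangle+\mathrm{Re}\!\int i\psi^\dagger\delta\psi,\qquad H=\frac{e^2}2\|E\|^2+\frac1{2e^2}\|F_A\|^2+\int\psi^\dagger\gamma^0(-i\gamma^jD_j+m)\psi . \tag{2-2}$$

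Define the charge density by $\rho\cdot\nu=-i\psi^\dagger\nu\psi$. Gauss' law is $\Gamma=0$, where

$$\Gamma(\nu)=\langle E,D_A\nu\rangle+\langle\rho,\nu\rangle,\qquad \nu\in\dot H^1(\mathbb R^3). \tag{2-3}$$

Since $A\in L^3$ and $\rho\in L^{6/5}$, one has $\Gamma\in\dot H^{-1}$.

We write $x=e^t\omega$ and work on the cylinder $\mathbb R\times S^2$. A dot denotes $\partial_t$, so **$t$ is the logarithm of the radius and not the time**. The operators $d$, $d^*$ and $\Delta=d^*d$ are those of the unit sphere, and

$$A=\alpha\,dt+a,\qquad F_A=dt\wedge f+B,\qquad f=\dot a-d_a\alpha,\qquad B=da+a\wedge a . \tag{2-4}$$

Here $d_a=d+[a,\,\cdot\,]$. Its adjoint is $d_a^*v=d^*v-[a\cdot v]$, with $[a\cdot v]=\sum_i[a_i,v_i]$, and $\Delta_a=d_a^*d_a$. We put $\Lambda=(1+\Delta)^{1/2}$. The norm of $H^\sigma(S^2)$ is $\|\cdot\|_\sigma$, equal to $\|\Lambda^\sigma\cdot\|_0$ on functions, and $(\,,)$ is the scalar product of $L^2(S^2)$.

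Let

$$\kappa=\frac{\dot\mu}{\mu}=\frac{r^2}{1+r^2},\qquad w_\gamma=r^{-\gamma}\mu^{\gamma+1/2},\qquad \kappa-\frac{\dot w_\gamma}{w_\gamma}=\gamma(1-\kappa)+\frac\kappa2 . \tag{2-5}$$

The last expression is at least $1/2$ for $\gamma=1$ and $\gamma=3/2$. We put $w=w_{3/2}$, and note that $w_{-1/2}=\sqrt r$. The spaces needed are

$$X^j=w^{-1}H^j(\mathbb R\times S^2),\qquad Y^j=r^{-1/2}H^j(\mathbb R\times S^2),\qquad W^\sigma_\gamma=w_\gamma^{-1}L^2(\mathbb R;H^\sigma(S^2)),$$

with $W^\sigma=W^\sigma_{3/2}$. A hat allows a limit at infinity:

$$\hat X^j=X^j\oplus\kappa H^j(S^2),\qquad \hat Y^j=Y^j\oplus\kappa H^j(S^2).$$

By Appendix A, on one-forms $Y^0=L^2(\mathbb R^3)$ and $X^2=\{A\in\mathcal A:A(0)=0\}$. On functions $Y^1=\dot H^1(\mathbb R^3)$.

We also need a second group $\mathcal U$. It consists of the maps $g:\mathbb R^3\to G$ with $g(0)=1$ such that, for some $h\in H^3(S^2,G)$, the matrix $g-1-\kappa(h-1)$ satisfies the conditions put on $k-1$ in Eq. (2-1). Throughout, $h$ denotes this limit of $g$ at infinity. The subgroup $\mathcal U_0$ defined by $\nabla g(0)=0$ consists of the $G$-valued maps with $g-1\in\hat X^3$. It acts analytically on the space $\mathcal B$ of potentials with $\alpha\in X^2$ and $a\in\hat X^2$.

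Finally, the factors in Eq. (1-1) are

$$\begin{aligned}&\mathcal H=\{u\in\mathcal A:\ x\cdot u=0\}, &&\mathcal H^*=\{\pi\in L^2:\ x\cdot\pi=0\},\\ &\mathcal F=\{\beta=h^{-1}dh:\ h\in H^3(S^2,G)\}, &&T^*\mathcal F=\{(\beta,p):\ p\in d_\beta H^1(S^2)\}.\end{aligned}\tag{2-6}$$

An element of $\mathcal H$ vanishes at the origin by continuity, so $\mathcal H$ is the space of angular one-forms in $X^2$. Fixing $h(\omega_0)=1$ at one point identifies $\mathcal F$ with a Hilbert manifold of based maps. The map $p\mapsto hph^{-1}\in dH^1(S^2)$ then trivializes $T^*\mathcal F$.

## 3. The Gauge Condition and the Abelian Case

We put $\mathcal K=\Lambda(\partial_t+\kappa)$ and impose

$$\mathcal K\alpha+d_a^*\dot a=0 . \tag{3-1}$$

This condition can be read in two ways. First, it is linear in $\alpha$, and on $\mathcal B$ it is equivalent to

$$\alpha=\Phi(a):=-\mu^{-1}\Lambda^{-1}\int_{-\infty}^t\mu\,d_a^*\dot a\;dt' . \tag{3-2}$$

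The gauge surface is thus a graph over a linear space. We write $S(a)=\Phi(a)\,dt+a$. Second, by Eq. (2-4) it is the parabolic equation

$$\mathcal L_a\alpha=-d_a^*f,\qquad \mathcal L_a=\mathcal K+\Delta_a , \tag{3-3}$$

whose source $f$ has a gauge invariant modulus. The first form will give the coordinates, and the second the estimates for large fields.

Let $P=\Lambda^{-1}\Delta$. On spherical harmonics of degree $\ell$ it is a number, zero for $\ell=0$ and at least $2/\sqrt3$ for $\ell\ge1$. Let

$$I=(\partial_t+\kappa)^{-1},\qquad R=(\partial_t+\kappa+P)^{-1},$$

where these inverses and $\partial_t^{-1}$ are integrated from $t=-\infty$. Then $\mathcal K^{-1}=\Lambda^{-1}I$ and $\mathcal L_0^{-1}=\Lambda^{-1}R$. Apply Eq. (A-4) to each harmonic. For $\gamma=1,3/2$ the operators $I$, $\Lambda R$ and $\partial_tR$ are bounded on $W_\gamma^\sigma$, and the following maps are bounded:

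$$I:X^j\to X^j,\qquad \mathcal K^{-1}:X^1\to X^2,\qquad \mathcal K^{-1}:W_1^{-1}\to Y^0,\qquad R:X^j\to X^{j+1}. \tag{3-4}$$

On the harmonics with $\ell\ge1$, $R$ is also bounded from $Y^0$ to $Y^1$.

Moreover $\mathcal K^{-1}\partial_t=\Lambda^{-1}(1-I\kappa)$ on $X^2$, and multiplication by $\kappa$ maps $W^\sigma_{-1/2}$ into $W^\sigma$. For $b\in H^2(S^2)$ one has $\dot\kappa b\in X^2$. Hence we get bounded maps

$$\mathcal K^{-1}\partial_td^*:\hat X^2\to X^2,\qquad \mathcal K^{-1}\partial_t:W^{-1}_{-1/2}\to Y^0. \tag{3-5}$$

Since $[a\cdot\dot a]\in X^1$, it follows that $\Phi(a)=\mathcal K^{-1}([a\cdot\dot a]-d^*\dot a)$ is a continuous quadratic polynomial from $\hat X^2$ to $X^2$. Its differential is

$$\Phi'(a)v=-\mathcal K^{-1}\big(d_a^*\dot v+[\dot a\cdot v]\big)=-\mathcal K^{-1}\big(\partial_td_a^*v+2[\dot a\cdot v]\big). \tag{3-6}$$

This differential extends to a bounded operator from $\hat Y^0$ to $Y^0$. For $v\in Y^0$ use the second form. One has $d_a^*v\in W^{-1}_{-1/2}$, and

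$$\|[\dot a\cdot v]\|_{-1}\le C\|\dot a\|_{1/2}\|v\|_0\le Cw^{-1}\|v\|_0$$

gives $[\dot a\cdot v]\in W_1^{-1}$. For $v=\kappa b$ with $b\in L^2(S^2)$ use the first form, in which both terms lie in $W^{-1}$.

The Faddeev–Popov operator at $S(a)$ is the gauge variation of $\alpha-\Phi(a)$:

$$\mathcal M_a\xi=\dot\xi+[\alpha,\xi]-\Phi'(a)\,d_a\xi . \tag{3-7}$$

It is a continuous polynomial in $a$, both as an operator $\hat X^3\to X^2$ and as an operator $\hat Y^1\to Y^0$. The first realization will control the potentials, and the second the electric fields.

In the Abelian case, or at $a=0$, it reduces to $\mathcal M_0=(1+IP)\partial_t$. The inverse of $1+IP$ on $X^2$ is

$$Z=1-PR=\partial_tR+\kappa R .$$

It is also bounded on $Y^0$, because $PR$ vanishes for $\ell=0$. Therefore

$$\mathcal M_0^{-1}=\partial_t^{-1}Z=R+\partial_t^{-1}\kappa R . \tag{3-8}$$

The last expression gains one derivative in every direction, so $\mathcal M_0:\hat X^3\to X^2$ is an isomorphism. In the radial gauge one would have $\partial_t^{-1}$ in its place, with no gain in the angles.

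On $Y^0$, Eq. (3-8) defines a bounded map into $\hat Y^1$ for $\ell\ge1$, which is a two-sided inverse by density. For $\ell=0$ one has $\mathcal M_0=\partial_t$, which maps $Y^1$ isomorphically onto $Y^0$ with inverse $-\int_t^\infty$. Thus $\mathcal M_0:\hat Y^1\to Y^0$ is onto, and its kernel is the space $\mathfrak g$ of constants. In both realizations

$$\partial_t=Z\mathcal M_0,\qquad Z\mathcal K^{-1}=\mathcal L_0^{-1}. \tag{3-9}$$

## 4. The Absence of Copies and the Faddeev–Popov Operator

Let $A_2=A_1^k$ with $k\in\mathcal U_0$, and put $\eta=k^{-1}\dot k\in X^2$. Since $\dot a_2=k^{-1}\dot a_1k+d_{a_2}\eta$, one has

$$\alpha_2=k^{-1}\alpha_1k+\eta,\qquad d_{a_2}^*\dot a_2=k^{-1}(d_{a_1}^*\dot a_1)k+\Delta_{a_2}\eta . \tag{4-1}$$

Linearization gives

$$\mathcal M_a=\mathcal K^{-1}\mathcal L_a\partial_t+\mathcal C_a,\qquad \mathcal C_a\xi=[\alpha,\xi]+\mathcal K^{-1}[d_a^*\dot a,\xi]. \tag{4-2}$$

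**i) Copies and zero modes.** If $A_1$ and $A_2$ both satisfy Eq. (3-1), then Eq. (4-1) gives

$$\mathcal L_a\eta=T\mathcal K\alpha-\mathcal KT\alpha , \tag{4-3}$$

with $a=a_2$, $\alpha=\alpha_1$ and $T=\mathrm{Ad}_{k^{-1}}-1$. If instead $\mathcal M_a\xi=0$ with $\xi\in\hat X^3$, Eq. (4-2) gives the same equation with $\eta=\dot\xi$ and $T=-\mathrm{ad}_\xi$. In both cases $T$ vanishes at $t=-\infty$ and $|\dot T|\le C|\eta|$.

Put $y=\|\eta\|_{1/2}$. By Eq. (A-3), $\|T\|_{L^4}\le C\int_{-\infty}^ty$, and

$$\|T\mathcal K\alpha\|_{-1}\le C\|T\|_{L^4}\|\mathcal K\alpha\|_0,\qquad \|\mathcal KT\alpha\|_{-1}\le C\|\eta\|_{L^4}\|\alpha\|_{L^4}+C\|T\|_{L^4}\|\dot\alpha+\kappa\alpha\|_{L^4}.$$

Hence $\|\mathcal L_a\eta\|_{-1}\le Cq\,(y+\int_{-\infty}^ty)$, where $q=\|\alpha\|_1+\|\dot\alpha\|_1$ lies in $L^1\cap L^2(dt)$. Now use

$$(\mathcal L_a\eta,\eta)=\tfrac12\partial_ty^2+\kappa y^2+\|d_a\eta\|_0^2,\qquad \|\eta\|_1\le\|d_a\eta\|_0+Cy .$$

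They give

$$\partial_ty^2\le C(q+q^2)\Big(y+\int_{-\infty}^ty\Big)^2 .$$

The function $M(t)=\sup_{s\le t}e^{-s}y(s)$ is finite by Eq. (A-1), and it satisfies $M(t)^2\le C\int_{-\infty}^t(q+q^2)M^2$. Gronwall's inequality gives $\eta=0$. Thus $k=1$ in the first case and $\xi=0$ in the second.

**ii) The parabolic part.** Let

$$V\phi=(\Delta_a-\Delta)\phi=-2[a\cdot d\phi]+[d^*a,\phi]-[a\cdot[a,\phi]].$$

By Eqs. (A-1) and (A-3), at each $t$ this operator maps $H^1$ into $L^2$ with norm at most $C\min(1,r^{3/2})$. Being symmetric, it maps $L^2$ into $H^{-1}$ with the same bound. Together with Eq. (A-2), this shows that

$$V:X^2\to X^1,\qquad V:Y^0\to W_1^{-1} \tag{4-4}$$

are bounded.

We claim that $1+V\mathcal L_0^{-1}=\mathcal L_a\mathcal L_0^{-1}$ is invertible on $W_\gamma^{-1}$ for $\gamma=1,3/2$. If $z\in W_\gamma^{-1}$ and $\phi=\mathcal L_0^{-1}z$, then $\phi\in W_\gamma^1$ and $\dot\phi\in W_\gamma^0$. An integration by parts and Eq. (2-5) give

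$$\int w_\gamma^2(\mathcal L_a\phi,\phi)\,dt\ \ge\int w_\gamma^2\big(\tfrac12\|\phi\|_{1/2}^2+\|d_a\phi\|_0^2\big)dt\ \ge\ c\,\|\phi\|^2_{W^1_\gamma},$$

where the boundedness of $a$ was used in the last step. Hence $\phi$, and with it $z=\mathcal L_a\phi-V\phi$, is bounded in terms of $\mathcal L_a\phi\in W_\gamma^{-1}$. The bound is uniform along the segment from $0$ to $a$, so the method of continuity proves the claim.

The same operator is invertible on $X^1$. Since $V\mathcal L_0^{-1}$ maps $W^{-1}$ into $W^0$, it suffices to check that it maps $W^0$ boundedly into $X^1$. For $z\in W^0$ one has $\phi\in W^2$ and $\dot\phi\in W^1$. Thus $\phi,d\phi\in X^1$, and Eq. (A-2) controls the first and third terms of $V\phi$. A first derivative of the second term is

$$[\partial d^*a,\phi]+[d^*a,\partial\phi].$$

On each unit slab in $t$, the first product is of type $L^2\cdot L^\infty$ and the second of type $L^\infty_tL^4\cdot L_t^2L^4$. The norms of the factors containing $a$ are uniform in the slab, so both products lie in $W^0$.

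For bounded operators $O_1,O_2$, the operator $1+O_1O_2$ is invertible if $1+O_2O_1$ is. Take $O_1=\mathcal K^{-1}$ and $O_2=VZ$, so that $O_2O_1=V\mathcal L_0^{-1}$. By Eqs. (3-4) and (4-4), $1+\mathcal K^{-1}VZ$ is invertible on $X^2$ and on $Y^0$.

**iii) The full operator.** By Eqs. (3-9) and (4-2),

$$\mathcal M_a=(1+\mathcal K^{-1}VZ)\,\mathcal M_0+\mathcal C_a . \tag{4-5}$$

In both realizations $\mathcal C_a$ is the difference of two operators that depend continuously on $a$.

Suppose that $a$ is smooth, zero near $t=-\infty$ and constant near $t=+\infty$. Then $d_a^*\dot a$ is smooth with compact support, and $\alpha$ is an $X^2$-limit of such functions. By Rellich's theorem and Eq. (A-2), $\mathcal C_a$ is compact. These $a$ are dense in $\hat X^2$, so $\mathcal C_a$ is always compact. Therefore $\mathcal M_a$ is Fredholm, with the index of $\mathcal M_0$.

On $\hat X^3$ the index is zero and, by i), the kernel is trivial. On $\hat Y^1$ the index is $\dim G$. The range there is closed and contains the dense subspace $X^2$, so it is all of $Y^0$ and the kernel has dimension $\dim G$. The constants lie in the kernel, because $\Phi$ commutes with constant gauge transformations. We have proved the following.

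**Proposition 1.** *If $S(a_1)^k=S(a_2)$ with $k\in\mathcal U_0$, then $k=1$. For every $a\in\hat X^2$, the operators $\mathcal M_a:\hat X^3\to X^2$ and $\mathcal M_a:\hat Y^1/\mathfrak g\to Y^0$ are isomorphisms. Their inverses depend analytically on $a$.*

## 5. Decomposition of the Gauge Potential

Consider the analytic map $\Psi(a,g)=S(a)^g$ from $\hat X^2\times\mathcal U_0$ to $\mathcal B$. With $\xi=\delta g\,g^{-1}$, its differential is

$$g\,\delta A\,g^{-1}=\alpha'dt+a',\qquad a'=\delta a+d_a\xi,\qquad \alpha'=\Phi'(a)a'+\mathcal M_a\xi . \tag{5-1}$$

By Proposition 1 and the inverse function theorem, $\Psi$ is an analytic diffeomorphism onto an open subset of $\mathcal B$. To show that this subset contains $X^2$ we need an a priori bound.

Let $A_0=\alpha_0dt+a_0\in X^2$, and suppose that $S(a)=A_0^k$ with $k\in\mathcal U_0$. In steps i)–iv) all constants depend only on an upper bound for $\|A_0\|_{X^2}$. We have $f_0,B_0\in X^1$ and

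$$f=k^{-1}f_0k,\qquad B=k^{-1}B_0k,\qquad dk=ka-a_0k,\qquad \dot k=k\alpha-\alpha_0k . \tag{5-2}$$

We shall often use that $w\ge1$ and $w^{-1}\in L^1\cap L^2(dt)$. Integrals without limits run from $-\infty$ to $t$.

**i) The energy bound.** Put $n=\|\alpha\|_{1/2}$. Pairing Eq. (3-3) with $w^2\alpha$ gives

$$\partial_t(wn)^2+(wn)^2+w^2\|d_a\alpha\|_0^2\le w^2\|f\|_0^2=w^2\|f_0\|_0^2 .$$

Since $\dot a=f+d_a\alpha$, it follows that

$$\|wn\|_{L^\infty}+\|wn\|_{L^2}+\|\dot a\|_{W^0}\le C. \tag{5-3}$$

**ii) The bound in $H^{1/2}$.** Integrating Eq. (3-1) and the $t$-derivative of $a\wedge a$ gives

$$d^*a=-\Lambda\alpha+\int\big([a\cdot\dot a]-\kappa\Lambda\alpha\big),\qquad da=B-\int(\dot a\wedge a+a\wedge\dot a). \tag{5-4}$$

There are no harmonic one-forms on $S^2$, so

$$\|a\|_\sigma\le C\big(\|d^*a\|_{\sigma-1}+\|da\|_{\sigma-1}\big).$$

Take $\sigma=1/2$. Using $\|B\|_0=\|B_0\|_0\le C$ and Eqs. (5-3) and (A-3), we get

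$$\|a\|_{1/2}\le C+C\int\|\dot a\|_0\,\|a\|_{1/2}.$$

As $\|\dot a\|_0$ is bounded in $L^1(dt)$, Gronwall's inequality gives $\|a\|_{1/2}\le C$.

By Eq. (5-2), $dk$ is then bounded in $L^4(S^2)$, uniformly in $t$. Conjugation by $k$ is therefore bounded on $L^2$ and $H^1$, and by interpolation on $H^{1/2}$. Hence

$$\|f\|_{W^1}+\|B\|_{W^1}+\sup_t\|B\|_{1/2}\le C. \tag{5-5}$$

**iii) The bound in $H^{3/2}$.** Put $N=\|a\|_{3/2}$. By Leibniz' rule, Eq. (A-3) and step ii),

$$\|[a,\alpha]\|_1\le C(Nn+\|\alpha\|_{3/2}),\qquad \|[a\cdot\dot a]\|_0\le C\|\dot a\|_{1/2}.$$

Now $\dot a=f+d\alpha+[a,\alpha]$, and Eq. (3-1) reads $\mathcal L_0\alpha=[a\cdot\dot a]-d^*f-d^*[a,\alpha]$. Therefore

$$\|\mathcal L_0\alpha\|_0\le C\big(\|f\|_1+\|\alpha\|_{3/2}+Nn\big),\qquad \|\dot a\|_1\le C\big(\|f\|_1+\|\alpha\|_2+Nn\big).$$

Pairing $\mathcal L_0\alpha$ with $w^2\Lambda^2\alpha$ and using Eq. (2-5) gives

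$$w^2\|\alpha\|_{3/2}^2+\int w^2\|\alpha\|_2^2\le C\int w^2\|\mathcal L_0\alpha\|_0^2 .$$

We absorb one term by means of $\|\alpha\|_{3/2}\le\epsilon\|\alpha\|_2+C_\epsilon n$, and obtain

$$w^2\|\alpha\|_{3/2}^2+\int w^2\big(\|\alpha\|_2^2+\|\dot a\|_1^2\big)\le C+C\int (wn)^2N^2 . \tag{5-6}$$

Next use Eq. (5-4) with $\sigma=3/2$. Since $W^{1,4/3}\subset H^{1/2}$, any product of $a$ and $\dot a$ has $H^{1/2}$ norm at most

$$C\|a\|_{W^{1,4}}\|\dot a\|_0+C\|a\|_{L^4}\|\dot a\|_1\le C\big(N\|\dot a\|_0+\|\dot a\|_1\big).$$

With the Cauchy–Schwarz inequality in $t$ and Eqs. (5-5) and (5-6), this gives

$$N^2\le C+C\int w^2\big(n^2+\|\dot a\|_0^2\big)N^2 .$$

The coefficient of $N^2$ is bounded in $L^1(dt)$ by Eq. (5-3). Gronwall's inequality gives $N\le C$, and the left side of Eq. (5-6) is then bounded as well.

**iv) The remaining derivatives.** The bound on $\mathcal L_0\alpha$ in $W^0$ now bounds $\dot\alpha$ in $W^1$. By Eq. (5-2), $k^{-1}\dot k$ is bounded in $L^\infty$, so $\dot f$ is bounded in $W^0$. Hence so is

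$$\ddot a=\dot f+d\dot\alpha+[\dot a,\alpha]+[a,\dot\alpha].$$

Since $H^{3/2}\cdot H^1\subset H^1$ on $S^2$, the integrands in Eq. (5-4) are bounded in $W^1$. By Eq. (A-5), $a$ is bounded in $W^2\oplus\kappa H^2$. Altogether $a$ is bounded in $\hat X^2$, and $\alpha=\Phi(a)$ is bounded in $X^2$.

Finally, $\dot k$ is bounded in $W^0$, so $k-1$ is bounded in $\hat X^0$. The last two of Eqs. (5-2), together with Eq. (A-2), bound it successively in $\hat X^1$, $\hat X^2$ and $\hat X^3$. The same bounds hold for $k^{-1}=k^\dagger$.

**v) Existence.** Let $A_j=\Psi(a_j,g_j)\in X^2$ converge to $A$ in $X^2$. By the bound just proved, a subsequence of $(a_j,\Phi(a_j),g_j)$ converges weakly. By Rellich's theorem it also converges locally uniformly. The limit of $g_j$ is then $G$-valued, and both Eq. (3-1) and the gauge relation pass to the limit. So $A$ lies in the image of $\Psi$.

The intersection of this image with $X^2$ is therefore open and closed in $X^2$. It contains $0$, so it is all of $X^2$.

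The potential $S(a)^g$ lies in $X^2$ exactly when the limit of $a$ at infinity is $-dh\,h^{-1}$. This means that

$$a=h\,u\,h^{-1}-\kappa\,dh\,h^{-1},\qquad u\in\mathcal H . \tag{5-7}$$

It remains to remove the condition $A(0)=0$. Let $\chi$ be a smooth cutoff equal to $1$ near the origin, and put $k_z=\exp(\chi\,x\cdot z)$ for $z\in\mathfrak g^3$. Every $A\in\mathcal A$ is uniquely $A_0^{k_z}$ with $A_0\in X^2$, where $z=A(0)$. Every $g\in\mathcal U$ is uniquely $g_0k_z$ with $g_0\in\mathcal U_0$, where $z=\nabla g(0)$. Both factorizations are analytic, and we obtain the following.

**Proposition 2.** *The map $(u,g)\mapsto A=S(a)^g$, with $a$ given by Eq. (5-7), is an analytic diffeomorphism from $\mathcal H\times\mathcal U$ onto $\mathcal A$.*

## 6. The Electric Field, Dirac's Observables and the Inclusion of Fermions

Given $A$, we define

$$\beta=h^{-1}dh,\qquad U=h^{-1}g,\qquad \check\psi=U\psi . \tag{6-1}$$

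The dressing $U$ tends to $1$ at infinity and has a direction dependent limit at the origin. It satisfies $|\nabla U|\le C/r$, so by Hardy's inequality it acts boundedly on $H^1$ and on $\dot H^1$. The same holds for $g$ and $h$, and these actions depend analytically on $g$.

Let $k\in\mathcal G$ and $c=k(0)$. By uniqueness in Proposition 2, the transformation $A\to A^k$ acts as

$$g\to c^{-1}gk,\qquad h\to c^{-1}h,\qquad a\to c^{-1}ac,\qquad U\to Uk . \tag{6-2}$$

Hence $u$, $\beta$ and $\check\psi$ are gauge invariant.

The map $g\mapsto\beta$ makes $\mathcal U$ a principal $\mathcal G$-bundle over $\mathcal F$. Indeed:

- The action (6-2) is free, since $c^{-1}gk=g$ gives $c=1$ at infinity.
- If $g_1$ and $g_2$ give the same $\beta$, then $h_2=c^{-1}h_1$ with $c$ constant, and $k=g_1^{-1}cg_2\in\mathcal G$ carries $g_1$ to $g_2$.
- The maps $g\exp(\kappa\zeta)$, with $\zeta\in H^3(S^2,\mathfrak g)$ small, provide local analytic sections. They also give surjectivity, because $H^3(S^2,G)$ is connected by $\pi_2(G)=0$.

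Thus $\mathcal A/\mathcal G=\mathcal H\times\mathcal F$.

To lift this to the momenta, we must know that the change of variables is also an isomorphism on square integrable variations. Put

$$\zeta=\delta h\,h^{-1},\qquad \nu=\xi-\zeta,\qquad y=h\,\delta u\,h^{-1}.$$

Then $h\,\delta\beta\,h^{-1}=d\zeta$ and $h(\delta U\,U^{-1})h^{-1}=\nu$. Eq. (5-7) gives $\delta a=y-[a,\zeta]-\kappa\,d\zeta$, so Eq. (5-1) becomes

$$a'=y+(1-\kappa)\,d\zeta+d_a\nu,\qquad \alpha'=\Phi'(a)a'+\mathcal M_a(\nu+\zeta). \tag{6-3}$$

Since $1-\kappa$ is square integrable with weight $r\,dt$, the space $\hat Y^1$ is the direct sum of $Y^1$ and the $t$-independent functions $H^1(S^2)$. Eq. (6-3) therefore defines a bounded linear map

$$\mathcal H^*\oplus dH^1(S^2)\oplus\dot H^1\ni(y,d\zeta,\nu)\longmapsto\alpha'dt+a'\in L^2(\mathbb R^3), \tag{6-4}$$

which depends analytically on $a$.

This map is an isomorphism. Given $(\alpha',a')$, Proposition 1 shows that the second of Eqs. (6-3) determines $\nu+\zeta$ up to a constant. This fixes $\nu$ and $d\zeta$, and the first equation then determines $y$.

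Put $E'=gEg^{-1}$, $\psi'=g\psi=h\check\psi$ and $\rho'=g\rho g^{-1}$. By transposing the isomorphism (6-4), we see that the identity

$$\langle E',\alpha'dt+a'\rangle+\langle\rho',\nu\rangle=\langle\pi',y\rangle+(p',d\zeta)+\Gamma'(\nu)\qquad\text{for all }(y,d\zeta,\nu) \tag{6-5}$$

defines an affine bijection

$$L^2\ni E'\longleftrightarrow(\pi',p',\Gamma')\in\mathcal H^*\times dH^1(S^2)\times\dot H^{-1}.$$

It is analytic in both directions, jointly with its dependence on $(a,\psi')$. For $y=0$ and $\zeta=0$, Eqs. (6-3) and (3-7) give $\alpha'dt+a'=D_{S(a)}\nu$. Hence $\Gamma'(\nu)=\Gamma(g^{-1}\nu g)$ is the Gauss constraint. We define

$$\pi=h^{-1}\pi'h,\qquad p=h^{-1}p'h,\qquad \check\Gamma(\nu)=\Gamma(U^{-1}\nu U).$$

From $\psi=U^{-1}\check\psi$ one finds

$$\mathrm{Re}\!\int i\psi^\dagger\delta\psi=\mathrm{Re}\!\int i\check\psi^\dagger\delta\check\psi+\langle\rho',\nu\rangle .$$

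Combining this with Eq. (6-5) gives, on the whole of $\mathcal P$,

$$\Theta=\langle\pi,\delta u\rangle+(p,\delta\beta)+\mathrm{Re}\!\int i\check\psi^\dagger\delta\check\psi+\check\Gamma(\delta U\,U^{-1}). \tag{6-6}$$

The variables $(u,\pi,g,p,\check\psi,\check\Gamma)$ thus describe $\mathcal P$ globally and analytically. A fixed $k\in\mathcal G$ leaves $\Theta$, $u$, $\beta$, $\check\psi$ and $\delta U\,U^{-1}$ unchanged. By Eq. (6-6) it also leaves $\pi$, $p$ and $\check\Gamma$ unchanged, so it moves $g$ alone.

Every step commutes with rotations about the origin and with constant conjugations by $G$. Setting $\check\Gamma=0$, we arrive at the main result.

**Theorem.** *Let $G$ be any compact connected Lie group, and let*

$$\mathcal R=\mathcal H\times\mathcal H^*\times T^*\mathcal F\times H^1(\mathbb R^3).$$

*The functions $(u,\pi,\beta,p,\check\psi)$ are analytic and $\mathcal G$-invariant on all of $\mathcal P$. They make the constraint manifold $\Gamma=0$ a principal $\mathcal G$-bundle over the whole of $\mathcal R$. On this manifold $\Theta$ is the pull-back of the canonical one-form*

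$$\Theta_{\mathcal R}=\langle\pi,\delta u\rangle+(p,\delta\beta)+\mathrm{Re}\!\int i\check\psi^\dagger\delta\check\psi . \tag{6-7}$$

*The reduced phase space is therefore analytically symplectomorphic to $\mathcal R$. The isomorphism is equivariant under rotations and global colour transformations.*

In particular the gluon observables have the local brackets

$$\{u^i_b(x),\pi^j_c(x')\}=\delta_{bc}\,(\delta^{ij}-\omega^i\omega^j)\,\delta^3(x-x'),$$

with no field dependent correction, and they commute with $\beta$, $p$ and $\check\psi$.

The variable $\beta$ is not an added degree of freedom, since it is a function of $A$. For Abelian $G$, $\mathcal F$ is a vector space, and $(u,\beta)$ is a linear reparametrization of Dirac's transverse potential.

## 7. Physical Hamiltonian and Colour Charges

Given a point of $\mathcal R$, choose $h$ with $h^{-1}dh=\beta$. Define $a$ by Eq. (5-7), and put $\pi'=h\pi h^{-1}$, $p'=hph^{-1}$ and $\psi'=h\check\psi$. Write $E'=E'_t\,dt+E'_S$. Below, $T$ denotes the transpose with respect to the scalar product of $Y^0=L^2(\mathbb R^3)$.

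In Eq. (6-5), first set $\zeta=\nu=0$. Then choose $y$ so that $a'=0$. On $\Gamma=0$ these two choices give

$$E'_S=\pi'-\Phi'(a)^TE'_t,\qquad E'_t=(\mathcal M_a^{-1})^TJ . \tag{7-1}$$

Here $J$ is the bounded functional on $\hat Y^1/\mathfrak g$ defined by

$$J(\nu+\zeta)=(p',d\zeta)-\langle\pi',(1-\kappa)\,d\zeta+d_a\nu\rangle-\langle\rho',\nu\rangle . \tag{7-2}$$

Eqs. (7-1) give the general square integrable solution of Gauss' law. Since $H$ is gauge invariant, the physical Hamiltonian is

$$\begin{aligned}H_{\mathcal R}={}&\frac{e^2}2\Big(\big\|(\mathcal M_a^{-1})^TJ\big\|^2+\big\|\pi'-\Phi'(a)^T(\mathcal M_a^{-1})^TJ\big\|^2\Big)+\frac1{2e^2}\big\|F_{S(a)}\big\|^2\\&+\int\psi'^\dagger\gamma^0\big(-i\gamma^j(\partial_j+S(a)_j)+m\big)\psi' .\end{aligned}\tag{7-3}$$

It does not depend on the choice of $h$. The magnetic energy is a polynomial of degree at most six in $a$. The only field dependent inverse is $\mathcal M_a^{-1}$, which exists everywhere by Proposition 1. Hence $H_{\mathcal R}$ is finite and analytic on all of $\mathcal R$, and no horizon appears. By Eq. (6-7), the phase space action of the constrained theory equals $\int(\Theta_{\mathcal R}-H_{\mathcal R}\,dx^0)$.

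Global colour transformations act on $u$, $\beta$ and $\check\psi$ as constant gauge transformations. Evaluating Eq. (6-7) on their generators gives the charges

$$Q\cdot c=\langle\pi,[u,c]\rangle+(p,[\beta,c])-i\!\int\check\psi^\dagger c\,\check\psi,\qquad c\in\mathfrak g . \tag{7-4}$$

They are finite everywhere and are not required to vanish.

## 8. The Gribov Ambiguity and the Necessity of the Factor $T^*\mathcal F$

The space $\mathcal R$ retracts onto $\mathcal F$. By Ref. [16], $\mathcal F$ has the homotopy type of the space $\Omega^2G$ of continuous based maps $S^2\to G$. Thus $\pi_j(\mathcal R)=\pi_{j+2}(G)$, in agreement with Ref. [10].

One may also divide only by the identity component $\mathcal G^o$ of $\mathcal G$, as is done in Ref. [1]. By Proposition 2, $\mathcal U$ is contractible, so $\mathcal U/\mathcal G^o$ is the universal covering $\tilde{\mathcal F}$ of $\mathcal F$. The Theorem then holds with $\tilde{\mathcal F}$ in place of $\mathcal F$. The large gauge transformations become the deck transformations, which form the group $\pi_3(G)$.

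Let $G$ be non-Abelian, and suppose that $\mathcal F$ or $\tilde{\mathcal F}$ is homotopy equivalent to a finite-dimensional manifold. Then so is $\tilde{\mathcal F}$. Up to homotopy, $\tilde{\mathcal F}$ is the double loop space of the 3-connected cover of $G$, so it is a simply connected, homotopy commutative H-space. Its homotopy groups are finitely generated, and hence so are its homology groups [17]. It would therefore have the homotopy type of a finite complex.

Hubbuck's theorem [18] states that a connected finite complex which is a homotopy commutative H-space is homotopy equivalent to a torus or a point. So $\tilde{\mathcal F}$ would be contractible, and $\pi_j(G)$ would vanish for $j\ge4$. But by a theorem of Serre [17], a simply connected finite complex with nontrivial reduced homology modulo 2 has infinitely many nonzero homotopy groups. Applying it to the compact semisimple factor of the universal covering of $G$ gives a contradiction.

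**Corollary.** *For non-Abelian $G$, the phase space reduced by $\mathcal G$ or by $\mathcal G^o$ is not homeomorphic to a vector space, nor to the product of a vector space and a finite-dimensional manifold.*

In particular, transverse fields and dressed fermions cannot be global coordinates. One also recovers Singer's conclusion: a continuous global gauge-fixing would make $\mathcal H\times\tilde{\mathcal F}$ a retract of the contractible space $\mathcal A$.

There is no conflict with Proposition 2, because $g$ does not belong to $\mathcal G$. The bundle $\mathcal A\to\mathcal A/\mathcal G$ is the product of $\mathcal H$ with the bundle $\mathcal U\to\mathcal F$. The whole Gribov ambiguity therefore resides in the single field $\beta$ on the two-sphere.

## 9. Conclusions

The reduced phase space of classical YM theory with fermions has a global canonical description, valid for all potentials in Eq. (2-1), all electric fields of finite energy and all colour charges. It consists of linear gluon and fermion variables and one nonlinear field on $S^2$. The nonlinear field is forced by topology. Gauss' law and the physical Hamiltonian are expressed through a Green function that never becomes singular.

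The result concerns the fixed-time canonical structure, and several questions remain open. We have not studied which subspaces of $\mathcal P$ are preserved by the time evolution, nor the corresponding higher regularity of $\pi$ and $p$. The construction singles out an origin and a unit of length, so translations and boosts do not act in a simple way on the observables. It would be natural to combine it with the rest-frame description of Ref. [1], in which only rotations need to be manifest. Finally, nothing is claimed here about the quantization of Eq. (7-3).

## APPENDIX A. Some Results on Weighted Sobolev Spaces

The trace theorem, applied to $wy$, gives for $j=1,2$

$$\sup_t\,w(t)\,\|y(t)\|_{j-1/2}\le C\|y\|_{X^j}. \tag{A-1}$$

Hence $\|a(t)\|_{3/2}\le C\min(1,r^{3/2})\|a\|_{\hat X^2}$.

On unit slabs of the cylinder one has $H^2\cdot H^j\subset H^j$ for $0\le j\le2$, and $H^3$ is an algebra. Summing over the slabs shows that $\hat X^3$ is an algebra and that, for $0\le j\le 2$,

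$$\hat X^2\cdot X^j\subset X^j,\quad \hat X^2\cdot\hat X^j\subset\hat X^j,\quad X^2\cdot\hat X^j\subset X^j,\quad \hat X^2\cdot\hat Y^0\subset\hat Y^0,\quad X^2\cdot\hat Y^0\subset Y^0 . \tag{A-2}$$

On $S^2$ we use the Sobolev embeddings

$$H^{1/2}\subset L^4,\qquad L^{4/3}\subset H^{-1/2},\qquad W^{1,4/3}\subset H^{1/2},\qquad H^{3/2}\subset W^{1,4}\subset L^\infty . \tag{A-3}$$

Let $\lambda\ge0$, and suppose that $\kappa+\lambda-\dot w_\gamma/w_\gamma\ge c(1+\lambda)$. By Eq. (2-5) this holds for $\gamma=1,3/2$ and every $\lambda$. It also holds for $\gamma=-1/2$ and $\lambda\ge2/\sqrt3$. The equation $\dot y+(\kappa+\lambda)y=z$ then has exactly one solution with $w_\gamma y\in L^2$, the one integrated from $-\infty$. The kernel that maps $w_\gamma z$ to $w_\gamma y$ is bounded by $e^{-c(1+\lambda)(t-s)}$ for $s<t$. Young's inequality and the equation give

$$(1+\lambda)\|w_\gamma y\|_{L^2}+\|w_\gamma\dot y\|_{L^2}\le C\|w_\gamma z\|_{L^2}. \tag{A-4}$$

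Higher $t$-derivatives are estimated by differentiating the equation.

The same argument applies to $\int_{-\infty}^t$ for $t<0$ and to $\int_t^\infty$ for $t>0$. It shows that

$$\partial_t^{-1}:W^\sigma\to W^\sigma\oplus\kappa H^\sigma,\qquad \partial_t^{-1}:X^j\to\hat X^j \tag{A-5}$$

are bounded.

Finally, $d^3x=r^3dt\,d\omega$, and the cylinder norm of a one-form is $r$ times its Euclidean norm. This gives $Y^0=L^2(\mathbb R^3)$ on one-forms. With Hardy's inequality $\|y/r\|\le2\|\nabla y\|$, it gives $Y^1=\dot H^1$ on functions. At large $r$, the conditions (2-1) are those of $X^2$ for $A$ and of $X^3$ for $k-1$.

Near the origin, the norm of $X^2$ on one-forms is equivalent to $\sum_{j\le2}\|r^{j-2}\nabla^jA\|$, and that of $X^3$ on functions to $\sum_{j\le3}\|r^{j-3}\nabla^jy\|$. For functions vanishing at the origin, Hardy's inequalities $\|r^{-i}y\|\le C\|r^{1-i}\nabla y\|$ hold with $i=2,3$. The two norms therefore define the subspaces of $H^2$ and $H^3$ in which $A(0)=0$ and $y(0)=\nabla y(0)=0$ respectively. This gives the remaining identifications of Section 2.

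## REFERENCES

[1] L. Lusanna, "Dirac's Observables for Classical Yang-Mills Theory with Fermions", hep-th/9402023.

[2] S. Shanmugadhasan, J. Math. Phys. **14** (1973), 677.

[3] P. A. M. Dirac, Can. J. Phys. **33** (1955), 650.

[4] V. Moncrief, J. Math. Phys. **20** (1979), 579.

[5] V. N. Gribov, Nucl. Phys. **B139** (1978), 1.

[6] a) I. M. Singer, Commun. Math. Phys. **60** (1978), 7. b) M. S. Narasimhan and T. R. Ramadas, Commun. Math. Phys. **67** (1979), 121.

[7] a) P. K. Mitter and C. M. Viallet, Commun. Math. Phys. **79** (1981), 457. b) J. Śniatycki, G. Schwarz and L. Bates, Commun. Math. Phys. **176** (1996), 95. c) T. Diez and G. Rudolph, "Singular symplectic cotangent bundle reduction of gauge field theory", arXiv:1812.04707.

[8] N. H. Christ and T. D. Lee, Phys. Rev. **D22** (1980), 939.

[9] a) R. L. Arnowitt and S. I. Fickler, Phys. Rev. **127** (1962), 1821. b) C. Cronström, Phys. Lett. **90B** (1980), 267.

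[10] M. F. Atiyah and J. D. S. Jones, Commun. Math. Phys. **61** (1978), 97.

[11] D. S. Fine, Commun. Math. Phys. **134** (1990), 273.

[12] J. Schwinger, Phys. Rev. **130** (1963), 402.

[13] A. Riello and M. Schiavina, "Null Hamiltonian Yang–Mills theory: Soft symmetries and memory as superselection", arXiv:2303.03531. For the general framework see arXiv:2207.00568.

[14] W. Donnelly and L. Freidel, JHEP **09** (2016), 102.

[15] a) D. Zwanziger, Nucl. Phys. **B192** (1981), 259. b) H. S. Chan and M. B. Halpern, Phys. Rev. **D33** (1986), 540.

[16] R. S. Palais, Topology **5** (1966), 1; "Foundations of Global Non-Linear Analysis", Benjamin, New York, 1968.

[17] J.-P. Serre, Ann. Math. **58** (1953), 258; Comment. Math. Helv. **27** (1953), 198.

[18] J. R. Hubbuck, Topology **8** (1969), 119.
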